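# A short proof that $\mathbb F_q(t^{r^{-\infty}})$ interprets arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martínez-Ranero, Salcedo and Utreras proved that, for certain primes $p$ and $r$, the field $\mathbb F_{p^a}(t^{r^{-\infty}})$ interprets the theory $R$ and is therefore undecidable. We give a short, self-contained proof that uses only zeros and poles of rational functions. It works for all $p$ and $r$, and it interprets the standard model $(\mathbb N,+,\times)$ without parameters.

## 1. Introduction

Write $\mathbb F_q(t^{r^{-\infty}})=\bigcup_n\mathbb F_q(t^{1/r^n})$. The main result of [MSU], stated there as Main Theorem 3 and Theorem 5.1, is the following.

**Theorem A** (Martínez-Ranero, Salcedo, Utreras). *Let $p$ be an odd prime, let $a\ge1$, and let $r\equiv3\pmod 4$ be a prime such that $p$ is a quadratic residue modulo $r$. The first-order theory of $\mathbb F_{p^a}(t^{r^{-\infty}})$ in the language $\{0,1,+,\times\}$ interprets the theory $R$ of Tarski, Mostowski and Robinson. In particular, it is undecidable.*

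### Previous proofs

The proof in [MSU] has four parts:

1. It defines the ring $\mathbb F_{p^a}[t^{r^{-\infty}}]$ using Hasse's norm theorem.
2. It produces arbitrarily large finite definable sets from theorems on ranks and integral points of elliptic curves.
3. It builds a model of $R$ from these sets.
4. It eliminates the parameter $t$.

Shlapentokh and Springer [SS, §9] proved undecidability without the restrictions on $p$ and $r$, and without elliptic curves. They also define a ring of integral functions by norm equations and the Hasse norm principle. They then apply an undecidability theorem for such rings [Sh, Theorem 5.1]. This is the simplest earlier proof that I know.

Recently Fehm [Fe] gave an existential formula defining $\mathbb F_q[u]$ in $\mathbb F_q(t)$, uniformly in $u$. Such a formula passes to the union of the tower, so it gives a third route, which even reaches the existential theory. It rests on a companion paper that uses the arithmetic of Jacobians.

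### The result

Let $k$ be an algebraically closed field of characteristic $p>0$, let $t$ be transcendental over $k$, and put
$$\Omega=\bigcup_{N\ge1}k(t^{1/N}).$$

**Theorem B.** *Every field $K$ with $\mathbb F_p(t)\subseteq K\subseteq\Omega$ interprets $(\mathbb N,+,\times)$ in the language of rings, without parameters. The interpreting formulas depend only on $p$.*

As in [MSU], the domain of an interpretation is a definable set modulo a definable equivalence relation. Since $\mathbb N$ is a model of $R$ and has undecidable theory [TMR], Theorem B contains Theorem A.

The proof has three steps:

1. Three Artin–Schreier equations express that two nonconstant functions lie in the same Frobenius orbit.
2. Hence the maps $x\mapsto x^{p^n}$ form a definable family.
3. Composition of these maps gives addition of the exponents $n$. Inclusion between the images of the maps $x\mapsto x^{p^n}-x$ gives divisibility.

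### What is new

The main contribution is the simplicity of the proof. It uses no class field theory, no elliptic curves and no earlier definability or undecidability theorem about rings or fields. It never defines a subring or a valuation, and there is no parameter to eliminate. The two general tools of [MSU], its Main Theorems 1 and 2, are bypassed rather than reproved.

The conclusion is also stronger than Theorem A. It gives the standard model of arithmetic, and it covers fields such as $\Omega$ itself. Over $\Omega$ every norm equation is solvable by Tsen's theorem, so the norm method does not apply.

Several ideas are borrowed.

- Detecting the powers $t^{p^n}$ by Artin–Schreier equations is due to Pheidas [Ph], and to Videla [Vi] for $p=2$.
- Uniform definitions of Frobenius orbits in function fields of bounded genus are due to Pasten [Pa] for odd $p$, and to Daans [Da] for all $p$.
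- The formula $E$ in §3 is a variant of a known device; compare [ES, §2] and [Fe, Lemma 2.3].
- Interpreting addition and divisibility on Frobenius exponents is the strategy of Eisenträger and Shlapentokh [ES]. Recovering multiplication from them is due to J. Robinson [Ro].

None of these results is assumed below. There are two ingredients that I have not found elsewhere. The first is the three-equation criterion of Lemma 1, proved in all characteristics at once by one determinant of logarithmic derivatives. The second is the additive divisibility test of Lemma 3. The test used in [ES], that $m\mid n$ if and only if $x^{p^m-1}=t^{p^n-1}$ is solvable, fails in these towers: take $p=5$, $r=31$, $m=3$, $n=1$ and $x=t^{1/31}$.

### Notation

Fix $K$ as in Theorem B. The Frobenius map $F(x)=x^p$ is an automorphism of $\Omega$, so $F^nx=x^{p^n}$ makes sense in $\Omega$ for every $n\in\mathbb Z$. Elements of $k$ are called *constants*.

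Every finite subset of $\Omega$ lies in a rational function field $k(s)$ with $t=s^N$ for some $N\geq 1$. For $\alpha\in k$, let $v_\alpha$ denote the order of vanishing at $s=\alpha$. The logarithmic derivative of $f\in k(s)^\times$ is
$$\lambda(f)=\frac1f\,\frac{df}{ds}=\sum_{\alpha\in k}\frac{v_\alpha(f)}{s-\alpha}.$$
Thus $\lambda(f)$ vanishes at infinity and has only simple poles, located exactly at the $\alpha$ with $p\nmid v_\alpha(f)$. In particular, $\lambda(f)=0$ if and only if $f$ is a $p$-th power in $k(s)$.

## 2. Frobenius orbits

For $x,y\in K$, write $x\sim y$ if either $x=y$, or $x,y\notin\{0,1\}$ and each of
$$x-y,\qquad \frac1x-\frac1y,\qquad \frac1{1-x}-\frac1{1-y}\tag{1}$$
has the form $u^p-u$ with $u\in K$.

This relation is definable without parameters. It is an equivalence relation, because the elements $u^p-u$ form an additive group. Also $x^p\sim x$: for $x\notin\{0,1\}$, take $u=x$, $1/x$ and $1/(1-x)$ respectively. Hence, for $n\in\mathbb Z$,
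$$x\sim F^nx\quad\text{whenever both lie in }K.\tag{2}$$

**Lemma 1.** *If $x\sim y$ and $x$ is nonconstant, then $y=F^nx$ for some $n\in\mathbb Z$.*

*Proof.* We may assume $x\ne y$. Some field $k(s)$ contains $x$, $y$ and the three witnesses $u$, so we may also assume $K=k(s)$. We begin with three observations about any pair $x\sim y$ in $k(s)\setminus\{0,1\}$ and any $v=v_\alpha$.

(a) The relation $\sim$ is preserved when $(x,y)$ is replaced by $(y,x)$, by $(1-x,1-y)$ or by $(1/x,1/y)$. Indeed, each substitution permutes the three expressions (1) up to sign.

(b) If $v(1/x-1/y)$ is negative, it is divisible by $p$. Indeed, $v(u^p-u)<0$ forces $v(u)<0$, and then $v(u^p-u)=p\,v(u)$.

(c) If $v(x)$ is positive and prime to $p$, then $v(y)>0$. Otherwise $v(1/x-1/y)=-v(x)$, contradicting (b).

*Reduction.* By (2), we may take $p$-th roots of $x$ until it is no longer a $p$-th power in $k(s)$. Then $x$ has order prime to $p$ at some $\alpha\in k$. By (a) and (c), $y$ has a zero or a pole at $\alpha$, so $y$ is nonconstant. We may therefore take $p$-th roots of $y$ in the same way. Now $\lambda(x)\lambda(y)\neq0$, and it suffices to prove that $x=y$.

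*The determinant.* Put
$$\Delta=\lambda(x)\lambda(1-y)-\lambda(1-x)\lambda(y)=\frac{(x-y)\,\lambda(x)\,\lambda(y)}{(1-x)(1-y)}.\tag{3}$$
The second equality follows from $\lambda(1-x)=-x\lambda(x)/(1-x)$. We must show that $\Delta=0$. By the first expression, $\Delta$ vanishes at infinity. So it suffices to show that $\Delta$ has no pole at any $\alpha\in k$.

Suppose that it has a pole at $\alpha$, and let $v=v_\alpha$. By the first expression in (3), one of $x,\,1-x,\,y,\,1-y$ has order prime to $p$ at $\alpha$. Each substitution in (a) only changes the sign of $\Delta$; for inversion, use $\lambda(1/x)=-\lambda(x)$ and $\lambda(1-1/x)=\lambda(1-x)-\lambda(x)$. So we may assume that $v(x)$ is positive and prime to $p$. Then $v(y)>0$ by (c), and the second expression in (3) gives
$$0>v(\Delta)=v(x-y)+v(\lambda(x))+v(\lambda(y)).$$
The three terms on the right are at least $1$, $-1$ and $-1$, so all three bounds are attained. Thus $v(x-y)=1$, and both $v(x)$ and $v(y)$ are prime to $p$. Since $v(x-y)=1$, the smaller of $v(x)$ and $v(y)$ equals $1$. Therefore
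$$v(1/x-1/y)=1-v(x)-v(y)=-\max\{v(x),v(y)\}.$$
This number is negative and prime to $p$, contradicting (b). ∎

## 3. Frobenius maps

Let $E(x,X,y,Y)$ be the formula
$$x\sim X\ \wedge\ y\sim Y\ \wedge\ xy\sim XY\ \wedge\ (x-1)y\sim(X-1)Y.$$
By (2),
$$E(x,F^nx,y,F^ny)\quad\text{holds whenever its four entries lie in }K.\tag{4}$$

**Lemma 2.** *If $E(t,T,y,Y)$ holds in $K$, then there is $n\in\mathbb Z$ with $T=F^nt$ and $Y=F^ny$.*

*Proof.* By Lemma 1, $T=t^e$ with $e=p^n$ for some $n\in\mathbb Z$. If $y$ or $Y$ is zero, then both are, and we are done. Otherwise put $w=Y/y^e$, and suppose that $w\ne1$. Choose a field $k(s)$ containing $T$, $y$, $y^e$ and $Y$, and consider the homomorphism
$$\delta\colon k(s)^\times\to\mathbb Q^2,\qquad \delta(g)=(v_0(g),v_1(g)).$$

Let $g$ be any of $y$, $ty$ and $(t-1)y$. The formula $E$ says that $g\sim g^ew$. If $g$ is nonconstant, Lemma 1 gives $g^ew=g^b$ for some $b\in p^{\mathbb Z}$. Here $b\ne e$ because $w\neq 1$, so $\delta(g)=\delta(w)/(b-e)$. If $g$ is constant, then $\delta(g)=0$. In both cases $\delta(g)\in\mathbb Q\,\delta(w)$.

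Taking differences, we find that $\delta(t)$ and $\delta(t-1)$ both lie in $\mathbb Q\,\delta(w)$. But $t=s^N$, so $\delta(t)=(N,0)$ and $\delta(t-1)=(0,N')$ with $N,N'>0$. These vectors are linearly independent, a contradiction. ∎

Let $M=\{n\in\mathbb Z:F^n(K)\subseteq K\}$. Then $M=\mathbb N$ if $K$ is imperfect, and $M=\mathbb Z$ if $K$ is perfect. The fields of Theorem A do not contain $t^{1/p}$, so for them $M=\mathbb N$.

Call a pair $(x,X)\in K^2$ a **code** if $E(x,X,\cdot\,,\cdot)$ is the graph of a map $\sigma\colon K\to K$ such that
$$E(y,\sigma y,z,\sigma z)\quad\text{for all }y,z\in K.\tag{5}$$
Being a code is a first-order condition without parameters.

**Corollary.** *The maps that have a code are exactly the maps $F^n\colon K\to K$ with $n\in M$.*

*Proof.* Note first that $F^nt$ determines $n$. For $n\in M$, Lemma 2 and (4) therefore show that $(t,F^nt)$ is a code for $F^n$. Conversely, suppose that $\sigma$ has a code, and put $y=t$ in (5). By Lemma 2, $\sigma t=F^nt$ for some $n$, and $\sigma z=F^nz$ for every $z\in K$, with this same $n$. In particular $n\in M$. ∎

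## 4. Arithmetic

For $n\in M$, let $A_n$ be the additive group $(F^n-1)K=\{x^{p^n}-x:x\in K\}$.

**Lemma 3.** *For $m,n\in M$, we have $m\mid n$ if and only if $A_n\subseteq A_m$.*

*Proof.* If $K$ is perfect, then $A_{-n}=(1-F^n)F^{-n}K=A_n$. So we may assume $m,n\ge0$. The case $m=0$ is clear, since $A_n=\{0\}$ exactly when $n=0$.

Let $m>0$, and write $n=lm+j$ with $0\le j<m$. The polynomial $Z^m-1$ divides $Z^{lm}-1$ in $\mathbb Z[Z]$, so $A_{lm}\subseteq A_m$. This proves one implication.

For the other, suppose that $A_n\subseteq A_m$ and $j>0$. Then
$$F^jt-t=(F^n-1)t-(F^{lm}-1)F^jt\in A_m.$$
So in some field $k(s)$, with $t=s^N$, there is an element $y$ satisfying
$$y^{p^m}-y=s^{Np^j}-s^N.$$
This $y$ has no finite pole, so it is a nonconstant polynomial in $s$. The least positive exponent occurring in $y$ is also the least positive exponent occurring in $y^{p^m}-y$, so it equals $N$. But comparing degrees gives $\deg y=Np^{j-m}<N$, a contradiction. ∎

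**Proof of Theorem B.** Identify two codes when they define the same map. This is a definable equivalence relation, and by the Corollary its classes correspond bijectively to the elements of $M$. The following are then definable without parameters:

- the elements $0$ and $1$, which correspond to the maps $y\mapsto y$ and $y\mapsto y^p$;
- addition, which corresponds to composition of maps;
- divisibility, since by Lemma 3
$$m\mid n\iff\forall x\,\exists y\ \ (F^nx-x=F^my-y).$$

So $K$ interprets $(M,0,1,+,\mid)$. It remains to define multiplication, which we do as in [Ro].

Say that $c$ is an *lcm* of $m$ and $n$ if $\forall d\,\bigl(c\mid d\leftrightarrow(m\mid d\wedge n\mid d)\bigr)$. In $\mathbb N$, the number $h(n)=n(n+1)$ is the unique lcm of $n$ and $n+1$, so the function $h$ is definable. Multiplication is then defined by
$$c=mn\iff h(m+n)=h(m)+h(n)+c+c.\tag{6}$$
This finishes the proof for imperfect $K$, and in particular **proves Theorem A**.

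If $M=\mathbb Z$, an lcm $c$ of $n$ and $n+1$ equals $\pm n(n+1)$. To fix the sign, require also that $c+2n+2$ be an lcm of $n+1$ and $n+2$. The value $c=n(n+1)$ passes this test. The value $c=-n(n+1)$ passes only if $(n+1)(2-n)=\pm(n+1)(n+2)$. This forces $n\in\{0,-1\}$, where the two values coincide. So $h$ is again definable, (6) defines multiplication, and $\mathbb N$ is the set of sums of four squares by Lagrange's theorem.

The definitions in the last paragraph are also correct when $M=\mathbb N$. Hence one set of formulas, depending only on $p$, works for every $K$. ∎
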